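\documentclass{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{section}
\def\a{\mathfrak{a}}
\def\h{\mathfrak{h}}
\def\lie{\mathfrak{l}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\K{\mathsf{K}}
\def\LL{\mathsf{L}}
\def\N{\mathsf{N}}
\def\ZZ{\mathbb{Z}}
\def\H{\operatorname{H}}
\def\Mat{\operatorname{M}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\Sym{\operatorname{Sym}}
\def\Cok{\operatorname{Cok}}
\def\Ker{\operatorname{Ker}}
\def\ge{\geqslant}
\def\le{\leqslant}

\begin{document}
\title{On G-regular rings that are not weakly Gorenstein}
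\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13D02, 13D07, 13E10, 16E65}
\thanks{{\em Key words and phrases.} G-regular ring, strongly G-regular ring, CM-free algebra, weakly Gorenstein algebra, totally reflexive module, difference operator}
\begin{abstract}
Kimura, Mifune, Otake and Takahashi found commutative local artin algebras that are G-regular but not strongly G-regular. Their examples are weakly Gorenstein. Over every field of characteristic zero, we construct a G-regular commutative local artin algebra $R$ with a finitely generated nonreflexive module $M$ such that $\Ext_R^{>0}(M\oplus M^*,R)=0$. This answers a question of Ringel and Zhang in the negative, and it completes the independence of the total reflexivity conditions for commutative rings. The Betti numbers of $M$ grow linearly, and we prove that bounded Betti numbers are impossible.
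\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a commutative artinian local ring, and put $(-)^*=\Hom_R(-,R)$. A finitely generated $R$-module $M$ is {\em totally reflexive}, or Gorenstein projective, if it satisfies
$$
{\rm(G1)}\ \Ext_R^{>0}(M,R)=0,\qquad{\rm(G2)}\ \Ext_R^{>0}(M^*,R)=0,\qquad{\rm(G3)}\ M\to M^{**}\text{ is bijective}.
$$
The ring $R$ is {\em G-regular} \cite{T08}, or CM-free, if all totally reflexive modules are free. It is {\em weakly Gorenstein} \cite{RZ} if (G1) implies (G2) and (G3). It is {\em strongly G-regular} \cite{KMOT} if all Gorenstein projective modules, finitely generated or not, are free. By \cite[Corollary 3.10]{KMOT} one has
$$
\text{strongly G-regular}\implies\text{G-regular and weakly Gorenstein}\implies\text{G-regular}.
$$

Kimura, Mifune, Otake and Takahashi \cite[Theorem 1.4]{KMOT} prove that the first implication cannot be reversed, which settles three problems of Chen \cite{Che}. They leave open whether the second one can be reversed \cite[Question 3.4(2)]{KMOT}. This is the commutative case of a question of Ringel and Zhang \cite[Question 9.2]{RZ}, who ask whether every CM-free artin algebra is weakly Gorenstein. Li \cite{Li} gives an affirmative answer for virtually Gorenstein algebras. We show that the answer is negative in general, already for commutative algebras.

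\begin{thm}[Theorem \ref{main}]\label{A}
Let $k$ be a field of characteristic zero. There exist a G-regular commutative local finite-dimensional $k$-algebra $R$ and a minimal acyclic complex $X$ of finitely generated free $R$-modules such that the homology of $X^*$ is $k$ in two consecutive degrees and zero in all others. In particular, $R$ is neither weakly Gorenstein nor strongly G-regular.
\end{thm}

\noindent
Thus one ring answers both parts of \cite[Question 3.4]{KMOT} in the negative. In contrast with the examples of \cite{KMOT}, its failure to be strongly G-regular is witnessed by a finitely generated module satisfying (G1).

Avramov and Martsinkovsky \cite{AM} raised the question whether the three conditions are independent. Jorgensen and \c{S}ega \cite{JS} show that, over commutative artinian rings, neither (G1) nor (G2) follows from the other two. Ringel and Zhang \cite{RZ} show that (G1) and (G2) do not imply (G3) over a noncommutative algebra, and leave the commutative case open. The ring of Theorem \ref{A} settles that case as well.

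\begin{thm}[Corollary \ref{indep}]\label{B}
Over the ring $R$ of Theorem \ref{A}, any two of {\rm(G1)}, {\rm(G2)} and {\rm(G3)} are satisfied by some nonfree module, although only free modules satisfy all three. The module satisfying {\rm(G1)} and {\rm(G2)} has linearly growing Betti numbers.
\end{thm}

The examples in \cite[Theorem 5.7]{KMOT} and in \cite{JS} have radical cube zero, and the module satisfying (G1) in \cite{JS} has constant Betti numbers. Neither feature is compatible with our conclusion. In particular, the module in Theorem \ref{B} has the least possible complexity, namely two.

\begin{thm}[Theorem \ref{bdd} and Corollary \ref{short}]\label{C}
Let $(R,\m)$ be a G-regular commutative artinian local ring containing a field. Then every module that satisfies {\rm(G1)} and has bounded Betti numbers is free. If $\m^3=0$, then $R$ is weakly Gorenstein.
\end{thm}

As in \cite{JS}, exactness in our construction fails at the one place where a power of a scalar $q$ of infinite order equals $1$. The difficulty is to make such a failure unavoidable for {\em every} complex. To this end we encode Steinberg's commutator relations for matrices of $q$-difference operators in the Yoneda algebra of a commutative ring. These relations force the eigenvalues of a certain operator to be integer powers of $q$. Unlike \cite[Theorem 1.4]{KMOT}, our construction needs characteristic zero.

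The paper is arranged as follows. Section 2 constructs an auxiliary ring $S$, and Section 3 proves a rigidity theorem for modules over its quadratic dual. Section 4 obtains $R$ as a trivial extension of $S$ and proves Theorems \ref{A} and \ref{B}. Section 5 proves Theorem \ref{C}.

\begin{conv}
In Sections 2--4, $k$ is a field of characteristic zero and $q=2$. We put $(-)^\vee=\Hom_k(-,k)$, and an unadorned tensor product is taken over $k$. For homogeneous elements, $[\alpha,\beta]=\alpha\beta-(-1)^{\deg\alpha\deg\beta}\beta\alpha$. For a graded space $F$ we put $F_+=F_{\ge1}$. Complexes are indexed cohomologically unless subscripts are used. A complex of free modules over a local ring is {\em minimal} if its differential vanishes modulo the maximal ideal.
\end{conv}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A commutative ring attached to difference operators}

In this section we construct a commutative artinian ring whose quadratic dual contains elements that behave like elementary matrices of difference operators. We begin with the operators.

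\begin{dfn}
Let $\Lambda$ be the algebra generated by $\xi^{\pm1},\eta^{\pm1}$ subject to $\xi\eta=-\eta\xi$, with $\deg\xi=\deg\eta=1$. Let $D^0$ be the subalgebra generated by $\xi,\eta$, and put
$$
x=\xi^2,\quad y=\eta^2,\quad P=k[x,y],\quad\Lambda_\xi=D^0[\xi^{-1}],\quad\Lambda_\eta=D^0[\eta^{-1}].
$$
We let $\Lambda$ act on itself by left multiplication, and define operators $\rho,\sigma$ of degree zero by $\rho(\xi^a\eta^b)=q^a\xi^a\eta^b$ and $\sigma(\xi^a\eta^b)=q^b\xi^a\eta^b$. Let $D^n$ be the space of operators in $\bigoplus_{|i|,|j|\le n}\Lambda\rho^i\sigma^j$ that map $D^0$ into itself, and put $D=\bigcup_nD^n$.
\end{dfn}

Clearly $D^nD^{n'}\subseteq D^{n+n'}$. The space $D^1$ contains $\rho^i\sigma^j$ for $|i|,|j|\le1$, as well as
$$
\partial_\xi=\xi^{-1}(\rho-1)\qquad\text{and}\qquad\partial_\eta=\eta^{-1}(\sigma-1).
$$

\begin{lem}\label{ops}
\begin{enumerate}[\rm(1)]
\item The algebra $D$ preserves $\Lambda_\xi$ and $\Lambda_\eta$.
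\item As a left and as a right $D^0$-module, $D^n$ has a finite homogeneous basis in degrees at most $0$.
\item The rules $\xi^\dagger=\xi$, $\eta^\dagger=\eta$, $\rho^\dagger=q^{-1}\rho^{-1}$, $\sigma^\dagger=q^{-1}\sigma^{-1}$ and $(pp')^\dagger=(-1)^{\deg p\deg p'}p'^\dagger p^\dagger$ define an involution of $D$ preserving each $D^n$.
\end{enumerate}
\end{lem}

\begin{proof}
An operator $\sum\xi^a\eta^bf_{ab}(\rho,\sigma)$ preserves $D^0$ if and only if each Laurent polynomial $f_{ab}$ is divisible by $\prod_{0\le i<-a}(\rho-q^i)\prod_{0\le j<-b}(\sigma-q^j)$. This gives (1). It also shows that $D^n$ is the graded tensor product of its analogues in one variable. The analogue for $\xi$ vanishes in degrees below $-2n$ and has dimension $2n+1$ in each degree $\ge0$, and multiplication by $\xi$ on either side is injective on it. Hence (2) holds. The rules in (3) respect the commutation relations, and they send $\xi^a\eta^bf(\rho,\sigma)$ to $\pm\xi^a\eta^bf(q^{-a-1}\rho^{-1},q^{-b-1}\sigma^{-1})$. This preserves the divisibility condition.
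\end{proof}

We work in the matrix algebra $\Mat_9(D)$, with matrix units $e_{ij}$, and identify $D$ with the scalar matrices. Let $\h$ be the span of the elements $\xi_i=e_{ii}\xi$ and $\eta_i=e_{ii}\eta$, so that $\xi=\sum\xi_i$ and $\eta=\sum\eta_i$. For $i\ne j$ put $W_{ij}=e_{ij}D^4_+$ and $W'_{ij}=e_{ij}D^2_+$, and set
$$
W=\bigoplus_{i\ne j}W_{ij},\qquad W'=\bigoplus_{i\ne j}W'_{ij},\qquad L=\h\oplus W_1,
$$
where $W_1$ is the component of degree one. The linear involution $\vartheta(e_{ij}p)=-e_{ji}p^\dagger$ preserves brackets, and it preserves $\h$, $W$ and $W'$.

Let $S$ be a finite-dimensional commutative graded $k$-algebra generated by $S_1$. Dualizing the multiplication embeds $S_2^\vee$ in $S_1^\vee\otimes S_1^\vee$. The {\em quadratic dual} $S^!$ is the tensor algebra of $S_1^\vee$ modulo $S_2^\vee$. We use two standard facts; see \cite{Lo,PP}.
\begin{itemize}
\item There is an algebra homomorphism $S^!\to\Ext_S(k,k)$ sending $\alpha\in S_1^\vee$ to the class of the self-extension of $k$ on which $\lambda\in S_1$ acts through $\lambda(\alpha)$. Hence, for a complex $Y$ of free $S$-modules, the connecting homomorphisms make $\H(Y\otimes_Sk)$ a graded $S^!$-module.
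\item If $V$ is a graded $S^!$-module, then $V\otimes S$ is a complex with differential $\sum\alpha\otimes\alpha^\vee$, where $\alpha$ runs through a basis of $S_1^\vee$. The module attached to this complex is $V$.
\end{itemize}
We write $\alpha\circ\beta=\alpha\otimes\beta+\beta\otimes\alpha$.

\begin{prop}\label{S}
There is a finite-dimensional commutative graded $k$-algebra $S$, generated by $S_1=L^\vee$, with the following properties. Put $A=S^!$.
\begin{enumerate}[\rm(1)]
\item Distinct elements among the $\xi_i,\eta_i$ anticommute in $A$. The identity of $L$ extends to a degree-preserving linear map $E:\h\oplus W\to A$ such that $[E(\alpha),E(\beta)]=E([\alpha,\beta])$ whenever either $\alpha\in\h$ and $\beta\in W$, or $\alpha\in W'_{ij}$ and $\beta\in W'_{ab}$ with $\{i,j\}\ne\{a,b\}$.
\item The inclusion of $L$ in $\Mat_9(D)$ extends to a homomorphism $A\to\Mat_9(D)$, which sends $E(\beta)$ to $\beta$.
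\item If $\Theta$ is one of $\Lambda_\xi,\Lambda_\eta,\Lambda$, then $\LL(\Theta)=\Theta^9\otimes S$ and $\LL(\Theta)\otimes_SS^\vee$ are acyclic.
\item There is a quotient $\overline S$ of $S$, defined by quadrics, such that $\overline S_1=S_1$ and $\overline S_2^\vee$ is spanned by the tensors $h\circ h'$ with $h\ne h'$ among the $\xi_i,\eta_i$, and the tensors $\sum h_\nu\circ\beta_\nu$ with $h_\nu\in\h$, $\beta_\nu\in W_1$ and $\sum[h_\nu,\beta_\nu]=0$.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Step 1.} Let $Q^{(l)}=k[\xi_l^\vee,\eta_l^\vee]/((\xi_l^\vee)^2,(\eta_l^\vee)^2)$ and $Q=\bigotimes_{l=1}^9Q^{(l)}$. Then $Q^!$ is the skew polynomial ring on the anticommuting variables $\xi_i,\eta_i$. It acts on $W$ and $W'$ by brackets. For a graded $Q^!$-module $F$ with finite-dimensional components, let $\K(F)$ be the complex of free $Q$-modules with $\K_n(F)=Q\otimes F_n^\vee$ and
$$
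\partial(c\otimes\lambda)=\sum_hh^\vee c\otimes\lambda(h\cdot-),
$$
where $h$ runs through the $\xi_i,\eta_i$. This is the dual of the Koszul complex of $F$. Thus the part of $\H_n(\K(F))$ of $Q$-degree $j$ is dual to $\Tor_j^{Q^!}(k,F)_{n+j}$.

Let $F$ be $W_{ij}$ or $W'_{ij}$. The elements $\xi_i,\eta_i$ act on $F$ by left multiplication, and $\xi_j,\eta_j$ act by right multiplication up to sign. The other generators act as zero. Hence $\K(F)=\overline{\K}\otimes\bigotimes_{l\ne i,j}Q^{(l)}$ for a complex $\overline\K$ over $Q^{(i)}\otimes Q^{(j)}$. By Lemma \ref{ops}(2), $\overline\K\otimes_{Q^{(j)}}k$ is a direct sum of truncations of shifts of the minimal free resolution of $k$ over $Q^{(i)}$. It has homology only in its lowest degree, which is $1$. Therefore $\overline\K$ has homology only in degree $1$, and this homology is free over $Q^{(j)}$. By symmetry it is also free over $Q^{(i)}$. We conclude that
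$$
\N_{ij}=\H_1(\K(W_{ij}))\qquad\text{and}\qquad\N'_{ij}=\H_1(\K(W'_{ij}))
$$
are free over every $Q^{(l)}$. We also conclude that $W$ is generated by $W_1$ over $Q^!$, with defining relations $\Ker(\h\otimes W_1\to W_2)$.

{\em Step 2.} Let $Z=\bigoplus W'_{ij}\otimes W'_{ab}$, where the sum runs over the unordered pairs $\{(i,j),(a,b)\}$ with $\{i,j\}\ne\{a,b\}$, each taken in one fixed order. The generators of $Q^!$ act on $Z$ by the graded Leibniz rule, and the bracket $\mathsf b:Z\to W$ is $Q^!$-linear. In each summand, each factor has an index that the other lacks, and the generators with that index generate the factor from its degree one part. Hence $Z$ is generated by $Z_2$. Put
$$
\N=\bigoplus\N_{ij},\qquad\N'=\Cok(\K_3(Z)\to\K_2(Z))=\bigoplus\N'_{ij}\otimes_Q\N'_{ab}.
$$
The module $\N'$ is free over every $Q^{(l)}$. Indeed, if the two pairs of indices share an index $c$, then the corresponding modules $\H_1(\overline\K)$ are tensored over $Q^{(c)}$, over which both are free. Otherwise they are tensored over $k$.

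Let $I$ be the cokernel of the map $\K_2(W)\to\K_1(W)\oplus\N'$ with components $\partial$ and $\mathsf b^\vee$. Since $\mathsf b^\vee$ is a chain map and $\K(W)$ is exact in degree $2$, there is an exact sequence $0\to\N'\to I\to\N\to0$. The restriction maps $\N_{ij}\to\N'_{ij}$ define a symmetric $Q$-bilinear map $\N\times\N\to\N'$. It is the natural map on $\N_{ij}\times\N_{ab}$ if $\{i,j\}\ne\{a,b\}$, and it is zero otherwise. We define $S=Q\oplus I$, with multiplication on $I$ given by
$$
I\times I\to\N\times\N\to\N'\subseteq I.
$$
Triple products in $I$ vanish, so $S$ is a commutative $Q$-algebra. Place $W_1^\vee$ in degree one and $Z_2^\vee$ in degree two. Then $S$ is graded and generated by $S_1=L^\vee$, and $I_2$ is dual to the kernel of the bracket $(\h\otimes W_1)\oplus Z_2\to W_2$. Thus $S_2^\vee$ is spanned by $Q_2^\vee$ and the tensors
\begin{equation}\label{rel}
\sum\alpha_\nu\circ\beta_\nu,\qquad\text{where}\quad\sum\alpha_\nu\otimes\beta_\nu\in(\h\otimes W_1)\oplus Z_2\quad\text{and}\quad\sum[\alpha_\nu,\beta_\nu]=0.
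\end{equation}

{\em Step 3.} Assertion (4) holds for the trivial extension $\overline S=S/\N'=Q\ltimes\N$. The algebra $A$ is a $Q^!$-module under brackets. By \eqref{rel} and the presentation of $W$, the inclusion $W_1\subseteq A$ extends to a $Q^!$-linear map $E:W\to A$. The map $Z\to A$ given by $\alpha\otimes\beta\mapsto[E(\alpha),E(\beta)]-E([\alpha,\beta])$ is $Q^!$-linear. It vanishes on $Z_2$ by \eqref{rel}, because $W_2=[\h,W_1]$. Hence it is zero, which proves (1). The relations of $A$ hold in $\Mat_9(D)$, and (2) follows.

Finally, $S$ and $S^\vee$ have finite filtrations whose factors $F$ are killed by $I$ and are free over every $Q^{(l)}$. For $S^\vee$ we use here that $Q^{(l)}$ is self-injective. The complex $\LL(\Theta)\otimes_SF$ is the direct sum over $l$ of the complexes $\Theta\otimes F$ with differential $\xi\otimes\xi_l^\vee+\eta\otimes\eta_l^\vee$. Each of these is a direct sum of copies of $\Theta\otimes Q^{(l)}$, which is acyclic because $\xi$ or $\eta$ is bijective on $\Theta$. This proves (3).
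\end{proof}

We fix this ring $S$ and write $E_{ij}(p)=E(e_{ij}p)$. The ring $P$ maps to $A$ by $x\mapsto\xi^2$ and $y\mapsto\eta^2$, and its image commutes with $E_{ij}(f)$ for all $f\in P_+$. Reading indices modulo $9$, we set
$$
u_1=\sum_iE_{i,i+1}(x^4),\qquad u_2=\sum_iE_{i,i+2}(y^4).
$$
These elements of $A$ have degree $8$, and they commute by Proposition \ref{S}(1).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rigidity of graded modules}

Proposition \ref{S}(1) prescribes only commutators. In this section we show that, on suitable $A$-modules, it also determines products after passing to a quotient. Throughout the section, $V$ is a graded $A$-module such that
\begin{enumerate}
\item[$(\ast)$] $V$ is infinite-dimensional and finitely generated over $P$, and $V/(u_1V+u_2V)$ is finite-dimensional.
\end{enumerate}
The phrase {\em in high degrees} means in all sufficiently large degrees. Our first lemma is a form of simplicity of $D$.

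\begin{lem}\label{simple}
Let $\Omega$ be a vector space and $\a$ a nonzero subspace of $D^0_+\otimes\Omega$. Suppose that $\sum r_\nu zr'_\nu\in\a$ whenever $z\in\a$, $r_\nu,r'_\nu\in D^1_+$, and this sum lies in $D^0\otimes\Omega$. Then $\a$ contains $D^0_{\ge n}\otimes\omega$ for some $n$ and some $0\ne\omega\in\Omega$.
\end{lem}

\begin{proof}
For $z\in\a$, $\gamma\in\{\rho,\sigma\}$ and $c\in k$, the space $\a$ contains $(x\gamma)z(\gamma^{-1}x)-cxzx=x^2(\gamma z\gamma^{-1}-cz)$. Conjugation by $\rho$ and $\sigma$ separates monomials. Hence a nonzero element of $\a$ involving the fewest monomials has the form $p\otimes\omega$ with $p=\xi^a\eta^b$. If $a>0$, then
$$
(y\partial_\xi)\,p\,y-(-1)^bq^a\,y\,p\,(\partial_\xi y)=(q^a-1)\xi^{a-1}\eta^{b+4}.
$$
By iteration $\a$ contains $\eta^c\otimes\omega$ for some $c$. Symmetrically it contains $\xi^{c'}\otimes\omega$ for some $c'$. Multiplying by elements of $D^0_+$ on both sides finishes the proof.
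\end{proof}

The next lemma is where characteristic zero is essential.

\begin{lem}\label{gen}
For every $n>0$, one has $V=\sum_{i\ne j}E_{ij}(P_{\ge n})V$ in high degrees.
\end{lem}

\begin{proof}
Put $H_{ij}(f,g)=[E_{ij}(f),E_{ji}(g)]$. For $n\ge4$, let $\lie_n$ be the span of the $E_{ij}(f)$ with $\deg f\ge n$ and the $H_{ij}(f,g)$ with $\deg fg\ge n$. Here $f,g$ are monomials in $x,y$ of degree at least $4$.

Let $f'$ be another such monomial. We claim that $[\lie_n,E_{ab}(f')]\subseteq\lie_{n+4}$. We can write
\begin{equation}\label{split}
E_{ab}(f')=[E_{al}(f_1),E_{lb}(f_2)]\qquad(f'=f_1f_2,\quad f_1,f_2\in P_+,\quad l\ne a,b).
\end{equation}
This shows that $E_{ab}(f)$ commutes with $E_{ab}(f')$. So the claim holds for the generators $E_{ij}(f)$. If $\{a,b\}\ne\{i,j\}$, the Jacobi identity gives $[H_{ij}(f,g),E_{ab}(f'')]\in kE_{ab}(fgf'')$ for every $f''\in P_+$. If $\{a,b\}=\{i,j\}$, we apply this to both factors in \eqref{split}. The claim follows, and it implies $[\lie_n,\lie_4]\subseteq\lie_{n+4}$.

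Thus the nilpotent Lie algebra $\lie_4/\lie_n$ acts $P$-linearly on $V'=V/\lie_nV$, and $u_1,u_2\in[\lie_4,\lie_4]$. Let $\p\ne P_+$ be a prime ideal of $P$, with residue field $\kappa(\p)$. By Lie's theorem, $u_1$ and $u_2$ are simultaneously strictly triangular on $V'\otimes_P\overline{\kappa(\p)}$. By $(\ast)$ their images span this space, so it is zero. Hence $V'$ is finite-dimensional.

It remains to note that
$$
H_{ij}(f_1f_2,g)=H_{il}(f_1,f_2g)-H_{jl}(gf_1,f_2)\qquad(l\ne i,j).
$$
Together with $H_{ij}(f,g)=-H_{ji}(g,f)$, this gives $\lie_{n'}V\subseteq\sum E_{ij}(P_{\ge n})V$ for $n'\gg n$.
\end{proof}

\begin{lem}\label{two}
There is $N>0$ such that $E_{ij}(p)E_{ab}(p')V=0$ for all distinct $i,j,a,b$ and all $p,p'\in D^2_{\ge N}$.
\end{lem}

\begin{proof}
Let $\a$ be the space of tensors $\sum p\otimes g\in D^0_+\otimes P_+$ such that $\sum E_{ij}(p)E_{ab}(g)$ kills $V$ for all distinct $i,j,a,b$. For $p\in P_+$ these operators are $P$-linear. The dimension of $\End_P(V)_d$ is $O(d)$, whereas that of $(P_+\otimes P_+)_d$ has order $d^3$ for even $d$. Therefore $\a\ne0$. For two further indices $i',j'$ and $r,r'\in D^1_+$, we have
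$$
\big[[E_{i'i}(r),E_{ij}(p)E_{ab}(g)],E_{jj'}(r')\big]=E_{i'j'}(rpr')E_{ab}(g).
$$
So Lemma \ref{simple} applies. It gives $n$ and $0\ne g_0\in P_+$ with $P_{\ge n}\otimes g_0\subseteq\a$.

The factors $E_{ij}(p)$ and $E_{ab}(g)$ commute. Hence the space $\{p\in D^0_+\mid p\otimes P_{\ge n}\subseteq\a\}$ contains $g_0$, and we apply Lemma \ref{simple} to it with $\Omega=k$. We find that $E_{ij}(f)E_{ab}(g)V=0$ for all $f,g\in P$ of large degree. Taking brackets with $E_{i'i}(r)$ and $E_{a'a}(r')$, where $r,r'\in D^2_+$, gives $E_{i'j}(rf)E_{a'b}(r'g)V=0$. This proves the lemma, since $D^2$ is a finitely generated right $P$-module.
\end{proof}

Fix such an $N$. The map $E\vartheta$ satisfies the same bracket identities as $E$, induces the same action of $P$, and satisfies the conclusions of Lemmas \ref{gen} and \ref{two}. These are the only properties of $E$ used in the rest of this section.

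\begin{lem}\label{quot}
After replacing $E$ by $E\vartheta$ if necessary, there is a graded subspace $V^0\subseteq V$, stable under $E(\h\oplus W')$, such that $V'=V/V^0$ is infinite-dimensional and the following hold.
\begin{enumerate}[\rm(1)]
\item $E_{ab}(p)E_{cd}(p')V'=0$ whenever $b\ne c$ and $p,p'\in D^2_{\ge N}$.
\item If $v\in V'$ is killed by all $E_{ij}(P_{\ge n})$ for some $n$, then $v=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p,p',p''\in D^2_{\ge N}$ and $i,j\notin\{l,a,b\}$. Moving $E_{ab}(p'')$ past $E_{jl}(p')$ and using Lemma \ref{two}, we get on $V$
\begin{equation}\label{key}
E_{ij}(p)E_{jl}(p')E_{ab}(p'')=\delta_{la}E_{ij}(p)E_{jb}(p'p'').
\end{equation}
Applying this twice gives, for distinct $i,j,s,t,l$ and $f,g\in P_{\ge N}$,
\begin{equation}\label{four}
E_{ij}(p)E_{jl}(p'fg)=E_{ij}(p)E_{js}(p')E_{st}(f)E_{tl}(g).
\end{equation}

Let $V^0$ consist of the elements killed by $E_{st}(f)E_{tl}(g)$ for all distinct $s,t,l$ and all $f,g\in P$ of sufficiently large degree. By \eqref{four}, such an element is killed by $E_{ij}(p)E_{jl}(p')$ for all $p,p'\in D^2$ of sufficiently large degree. Since there are nine indices, \eqref{four} also shows that membership in $V^0$ need only be tested with $s,t$ outside any prescribed set of four indices.

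For $s,t\notin\{a,b,l\}$ and $r\in D^2_+$, one has
$$
[E_{st}(f)E_{tl}(g),E_{ab}(r)]=\delta_{la}E_{st}(f)E_{tb}(gr).
$$
So $V^0$ is stable under $E(W')$. It is stable under $\h$ for the same reason. If $s,t\notin\{a,b,c,d,l\}$ and $b\ne c$, two applications of \eqref{key} show that $E_{st}(f)E_{tl}(g)E_{ab}(p)E_{cd}(p')$ kills $V$. This is (1).

For (2), suppose that $v\in V$ satisfies $E_{ij}(P_n)v\subseteq V^0$ for all $i\ne j$ and some even $n\ge N$. Take distinct $s,t,i,l$. By \eqref{key},
$$
E_{st}(f)E_{tl}(gg')v=E_{st}(f)E_{ti}(g)E_{il}(g')v=0
$$
for $g'\in P_n$ and all $f,g$ of large degree. Hence $v\in V^0$.

By (2), $V'$ is either zero or infinite-dimensional. Suppose that it is zero both for $E$ and for $E\vartheta$. Since $V$ is finitely generated over $P$, both $E_{ij}(f)E_{jl}(g)$ and $E_{jl}(g)E_{ij}(f)$ then kill $V$ for all $f,g$ of large degree. So does their difference $E_{il}(fg)$. This contradicts Lemma \ref{gen}.
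\end{proof}

The following notion expresses that $\Mat_9(D^1)$ acts associatively in high degrees.

\begin{dfn}
Let $U$ be a graded vector space, bounded below, with finite-dimensional components. Let $\End^\infty(U)$ be the graded algebra spanned by the homogeneous operators defined in high degrees, where two operators are identified if they agree in high degrees. An {\em asymptotic representation} on $U$ is a degree-preserving linear map $\pi:\Mat_9(D^1)\to\End^\infty(U)$ such that
\begin{enumerate}[(1)]
\item $\pi(1)=1$, and $\sum\pi(\alpha_\nu)\pi(\beta_\nu)=0$ whenever $\sum\alpha_\nu\beta_\nu=0$;
\item $U=\pi(x)U+\pi(y)U$ in high degrees.
\end{enumerate}
\end{dfn}

These conditions pass to quotients by $\pi$-stable subspaces. They imply that $U_{\ge n}$ is a finitely generated $P$-module through $\pi$ for $n\gg0$. Put $L^1=L\cap\Mat_9(D^1)$. We can now state the main result of this section.

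\begin{thm}\label{rigid}
Let $V$ satisfy $(\ast)$. For some $n$, the space $V_{\ge n}$ has an infinite-dimensional graded quotient $U$, on which $L^1$ acts, with an asymptotic representation $\pi$ such that one of the following holds in high degrees.
\begin{enumerate}[\rm(a)]
\item Every $\alpha\in L^1$ acts on $U$ as $\pi(\alpha)$.
\item Every $\alpha\in L^1$ acts on $U$ as $\pi(\vartheta\alpha)$.
\end{enumerate}
\end{thm}

\begin{proof}
We assume that Lemma \ref{quot} holds for $E$ itself and prove (a). If it holds for $E\vartheta$, the same proof gives (b).

{\em Step 1: a decomposition of $V'$.} Lemma \ref{quot}(1) and the bracket relations show that on $V'$
\begin{equation}\label{mult}
E_{ab}(p)E_{bd}(p')=E_{ad}(pp')\qquad(a\ne d,\quad p,p'\in D^2_{\ge N},\quad pp'\in D^2).
\end{equation}
Let $V'_{(a)}$ consist of the elements killed by $E_{cd}(f)$ for all $d\ne a$, all $c\ne d$, and all $f\in P$ of large degree. It contains $E_{ab}(D^2_{\ge N})V'$. For any even $n\ge N$ we have the following.
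\begin{enumerate}[(i)]
\item For $c\ne a$, an element of $V'_{(a)}$ killed by $E_{ca}(P_n)$ is zero.
\item In high degrees, $V'=\bigoplus_aV'_{(a)}$, and $V'_{(b)}=E_{bd}(P_n)V'$ for each $d\ne b$.
\end{enumerate}
Indeed, by \eqref{mult} an element as in (i) is killed by all $E_{c'a}(f)$ with $f$ of large degree, so Lemma \ref{quot}(2) applies. By (i) the sum in (ii) is direct. The rest of (ii) follows from Lemma \ref{gen}, since \eqref{mult} gives $E_{bd'}(P_{\ge n'})V'\subseteq E_{bd}(P_n)V'$ for all $d'\ne b$ and $n'\gg n$.

{\em Step 2: construction of $\pi$.} Let $p\in D^2$ be homogeneous, and let $a,b$ be any indices. Choose $d\notin\{a,b\}$ and a large even $n$. In high degrees, define $\pi(e_{ab}p):V'\to V'_{(a)}$ to be zero on $V'_{(b')}$ for $b'\ne b$, and put
$$
\pi(e_{ab}p)E_{bd}(g)v=E_{ad}(pg)v\qquad(g\in P_n,\ v\in V').
$$
For $c\notin\{a,b,d\}$ and $f\in P$ of large degree, \eqref{mult} gives $E_{ca}(f)E_{ad}(pg)=E_{cb}(fp)E_{bd}(g)$. By (i), the operator $\pi(e_{ab}p)$ is therefore well defined and is characterized by
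$$
E_{ca}(f)\pi(e_{ab}p)=E_{cb}(fp).
$$
In particular it does not depend on $d$ or $n$. We obtain a linear map $\pi:\Mat_9(D^2)\to\End^\infty(V')$ with $\pi(1)=1$, and with $\pi(e_{ab}p)=E_{ab}(p)$ for $a\ne b$ and $\deg p\ge N$.

Let $p,p'\in D^1$, and take distinct $c,d\notin\{a,b,b'\}$. For $f,g\in P$ of large degree,
$$
E_{ca}(f)\pi(e_{ab}p)\pi(e_{bb'}p')E_{b'd}(g)=E_{cd}(fpp'g)=E_{ca}(f)\pi(e_{ab'}pp')E_{b'd}(g).
$$
By (i) and (ii), it follows that $\pi(\alpha)\pi(\beta)=\pi(\alpha\beta)$ for $\alpha,\beta\in\Mat_9(D^1)$. Since $E_{bd}(g)=\pi(g)\pi(e_{bd})$, assertion (ii) also gives $V'=\pi(P_n)V'$ in high degrees. So $\pi$ restricts to an asymptotic representation.

{\em Step 3: removing the error terms.} For $\alpha\in L^1$ put $\Delta(\alpha)=E(\alpha)-\pi(\alpha)\in\End^\infty(V')$. We claim that $[\Delta(\alpha),\pi(\beta)]=0$ for all $\beta\in\Mat_9(D^1)$.

We may assume that $\alpha\in\h$ or $\alpha\in W'_{ab}$. If $\beta\in e_{cd}D^1_{\ge N}$, where $c\ne d$ and, in the second case, $\{c,d\}\ne\{a,b\}$, then
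$$
[E(\alpha),\pi(\beta)]=E([\alpha,\beta])=[\pi(\alpha),\pi(\beta)].
$$
Every element of $\Mat_9(D^1)$ of large degree is a sum of products $(e_{cl}p)(e_{ld}f)$ of two such elements. So the claim holds for $\beta$ of large degree. For arbitrary $\beta$ it follows that $[\Delta(\alpha),\pi(\beta)]\pi(P_n)=0$ for $n\gg0$. The claim is proved, because $V'=\pi(P_n)V'$ in high degrees.

Put $\gamma=\pi(\rho\sigma)$. The operator that is $q^{-n}\gamma$ on $V'_n$ is an automorphism of the finitely generated graded $\pi(P)$-module $V'_{\ge n_0}$, for $n_0\gg0$. Hence there is a finite set $\Sigma\subseteq\overline k^\times$ such that the eigenvalues of $\gamma$ on $V'_n$ lie in $q^n\Sigma$ for $n\gg0$. Choose $\ell>0$ with $q^\ell\Sigma\cap\Sigma=\emptyset$. Each $\Delta(\alpha)$ has degree one and commutes with $\gamma$. So every product of $\ell$ of these operators vanishes in high degrees.

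Consequently, the quotient $U$ of a high truncation of $V'$ by $\sum_\alpha\Delta(\alpha)V'$ is infinite-dimensional. By the claim, $\pi$ descends to $U$. On $U$ we have $E(\alpha)=\pi(\alpha)$ for all $\alpha\in L^1$.
\end{proof}

We close the section with the integrality property of asymptotic representations.

\begin{lem}\label{int}
Let $\pi$ be an asymptotic representation on an infinite-dimensional space $U$. Then $U/\pi(\xi)U$ is infinite-dimensional, and in high degrees all eigenvalues of $\pi(\sigma)$ are integer powers of $q$.
\end{lem}

\begin{proof}
We omit $\pi$ from the notation. If a nonzero element of $P_+$ acted as zero, then Lemma \ref{simple} would show that $P_n$ acts as zero for $n\gg0$. This is impossible, since $U=P_nU$ in high degrees for even $n$. Thus a high truncation of $U$ is a faithful finitely generated $P$-module. So $U/xU$ and $U/yU$ are infinite-dimensional, and hence so are $U/\xi U$ and $U/\eta U$.

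In high degrees write $U=U'\oplus U''$, where the eigenvalues of $\sigma$ in $\overline k$ lie in $q^\ZZ$ on $U'$ and outside $q^\ZZ$ on $U''$. Both summands are stable under $\Mat_9(D^1)$, since $D^1$ is spanned by elements $p$ with $\sigma p\in q^\ZZ p\sigma$. The equation $\sigma-1=\eta\partial_\eta$ gives $U''=\eta U''$ in high degrees. By the first paragraph, $U''$ is finite-dimensional.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counterexamples for weak Gorensteinness}

In this section we translate the hypothesis $(\ast)$, and a condition on eigenvalues, into the acyclicity of tensor products with finitely many $S$-modules. We then combine these modules into one ring. We start with the elements $u_1,u_2$.

\begin{lem}\label{G}
There is a finitely generated $S$-module $G$ with the following property. Let $Y$ be a complex of free $S$-modules such that $Y$ and $Y\otimes_SS^\vee$ are acyclic, and put $V=\H(Y\otimes_Sk)$.
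\begin{enumerate}[\rm(1)]
\item If $u_1$ or $u_2$ is bijective on $V$, then $Y\otimes_SG$ and $Y\otimes_SG^\vee$ are acyclic.
\item If $Y\otimes_SG$ is acyclic and $V_{\ge0}$ is finitely generated over $P$, then $V=u_1V+u_2V$ in high degrees.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $u_1,u_2$ as commuting morphisms $k\to k[8]$ in the bounded derived category of $S$. Let $G_1$ be the cone of $u_1$. Extend $u_2$ to a morphism of triangles, with third component $\widetilde u_2:G_1\to G_1[8]$, and let $G_2$ be the cone of $\widetilde u_2$. Let $G$ be a high syzygy of $G_2$. It differs from a shift of $G_2$ by a perfect complex, so by the hypothesis on $Y$ we may replace $G$ by $G_2$ in both assertions.

(1) If $u_1$ is bijective, then $Y\otimes_SG_1$ is acyclic. If $u_2$ is bijective, then $Y\otimes_S\widetilde u_2$ is a quasi-isomorphism by the five lemma. In both cases $Y\otimes_SG_2$ is acyclic.

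The functor $(-)^\vee$ fixes $\Ext^1_S(k,k)$ up to sign and reverses products. Each $u_i$ is a sum of iterated brackets $[h_1,[h_2,\dots,[h_7,\beta]\cdots]]$ of elements of $L$, so it is fixed up to sign. Hence the same argument applies to $G_2^\vee$.

(2) Put $F=(0:_Vu_1)$. Up to shifts there is an exact sequence $0\to V/u_1V\to\H(Y\otimes_SG_1)\to F\to0$ compatible with $u_2$, and $\widetilde u_2$ is bijective on its middle term. By the snake lemma, $u_2$ is surjective on $F$, and $(0:_Fu_2)\cong V/(u_1V+u_2V)$ up to shift. The $P$-linear endomorphism $u_2$ of the finitely generated module $F_{\ge0}$ has finite-dimensional cokernel. It is thus surjective, and hence injective, at every prime other than $P_+$. So its kernel is finite-dimensional.
\end{proof}

Next consider the following elements of $L^1$:
$$
a_1=e_{12}\eta,\quad a_2=e_{23}\eta,\quad a_3=e_{31}\eta\sigma,\quad\eta'=\eta-2\eta_2,\quad\zeta=\eta-(q+1)\eta_3.
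$$
Let $L'$ be the span of $\eta_1,\dots,\eta_9,a_1,a_2,a_3$. In $\Mat_9(D)$, the element $\xi$ anticommutes with $L'$, and
\begin{equation}\label{Brel}
[\eta_i,\eta_j]=0\ \ (i\ne j),\qquad[\eta',a_1]=[\eta',a_2]=[\zeta,a_3]=0.
\end{equation}
Let $B$ be the quotient of $\Sym(L'^\vee)$ with $B_3=0$ whose quadratic dual $B^!$ is defined by \eqref{Brel}. By Proposition \ref{S}(4), the map $\lambda\mapsto\lambda|_{L'}+\lambda(\xi)\varepsilon$ on $L^\vee$ extends to a homomorphism
$$
S\to\overline S\to B[\varepsilon]/(\varepsilon^2).
$$

\begin{dfn}
Let $\tau$ be an $r\times r$ matrix with entries in $L'$. Make $k^r\oplus k^r$ a $B$-module by $\lambda\cdot(v,v')=(0,\lambda(\tau)v)$ for $\lambda\in L'^\vee$. We denote by $T(\tau)$ the $S$-module $(k^r\oplus k^r)\otimes k[\varepsilon]/(\varepsilon^2)$.
\end{dfn}

Note that $T(\tau)^\vee\cong T(\tau^{\rm t})$, where $\tau^{\rm t}$ is the transposed matrix. Let $Y$ be a complex of free $S$-modules, and put $V=\H(Y\otimes_Sk)$. Since $Y\otimes_SB[\varepsilon]/(\varepsilon^2)$ is a complex of free $B$-modules,
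$$
C(Y)=\H(Y\otimes_Sk[\varepsilon]/(\varepsilon^2))
$$
is a graded $B^!$-module. The ideal $(\varepsilon)$ yields an exact sequence
\begin{equation}\label{Cseq}
0\to V/\xi V\to C(Y)\to(0:_V\xi)\to0,
\end{equation}
whose first map is $B^!$-linear. The definition of $T(\tau)$ yields a long exact sequence
\begin{equation}\label{Tseq}
\cdots\to C(Y)_{n-1}^{\oplus r}\xrightarrow{\ \tau\ }C(Y)_n^{\oplus r}\to\H^n(Y\otimes_ST(\tau))\to C(Y)_n^{\oplus r}\xrightarrow{\ \tau\ }C(Y)_{n+1}^{\oplus r}\to\cdots.
\end{equation}
We apply this to the $1\times1$ matrices $\eta$ and $\zeta$, and to
$$
\tau_+=\begin{pmatrix}\eta&-a_1&0\\0&\eta&-a_2\\-a_3&0&\eta\end{pmatrix},\qquad\tau_-=\tau_+^{\rm t}.
$$
On a $B^!$-module where $\eta$ is bijective, elimination identifies the kernel and the cokernel of $\tau_\pm$ with those of $1-\Phi_\pm$, the cokernel being shifted by one degree. Here
$$
\Phi_+=\eta^{-1}a_1\eta^{-1}a_2\eta^{-1}a_3,\qquad\Phi_-=\eta^{-1}a_3\eta^{-1}a_2\eta^{-1}a_1.
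$$
Finally, we put
$$
T=G\oplus T(\eta)\oplus T(\zeta)\oplus T(\tau_-),\qquad\text{so that}\qquad T^\vee\cong G^\vee\oplus T(\eta)\oplus T(\zeta)\oplus T(\tau_+).
$$
The complex in the next proposition is modeled on the Tate resolutions of \cite{EFS}.

\begin{prop}\label{exist}
There is a minimal complex $X$ of free $S$-modules, of rank $9(n+1)$ in degree $n\ge0$ and $9|n|$ in degree $n<0$, such that $X$, $X\otimes_SS^\vee$ and $X\otimes_ST$ are acyclic, and $\H^n(X\otimes_ST^\vee)$ is $k$ for $n=0,1$ and zero otherwise.
\end{prop}

\begin{proof}
Let $X'$ be the cone of the difference map $\LL(\Lambda_\xi)\oplus\LL(\Lambda_\eta)\to\LL(\Lambda)$, shifted by $-1$. Then
$$
\H(X'\otimes_Sk)=(D^0)^9\oplus\big(\Lambda/(\Lambda_\xi+\Lambda_\eta)\big)^9[-1],
$$
which has the stated dimensions. Since $S$ is artinian and local, $X'$ is the direct sum of a contractible complex and a minimal complex $X$, and $X$ has the stated ranks. By Proposition \ref{S}(3), $X$ and $X\otimes_SS^\vee$ are acyclic.

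The element $u_1$ is bijective on $\Lambda_\xi^9$ and $\Lambda^9$, and $u_2$ is bijective on $\Lambda_\eta^9$. So $X\otimes_SG$ and $X\otimes_SG^\vee$ are acyclic by Lemma \ref{G}(1). By \eqref{Cseq} we have $C(\LL(\Lambda_\xi))=0=C(\LL(\Lambda))$, and therefore
$$
C(X)\cong C(\LL(\Lambda_\eta))=k[\eta^{\pm1}]^9.
$$
On this module $\eta$ and $\zeta$ are bijective. Moreover $\Phi_-=0$, because $e_{31}e_{23}=0$, while $\Phi_+=e_{11}\sigma$. The kernel and cokernel of $1-e_{11}\sigma$ are one-dimensional and lie in degree zero. Now apply \eqref{Tseq}.
\end{proof}

The next proposition shows that this small amount of homology cannot be avoided.

\begin{prop}\label{none}
Let $Y$ be a minimal complex of finitely generated free $S$-modules. If $Y$, $Y\otimes_SS^\vee$, $Y\otimes_ST$ and $Y\otimes_ST^\vee$ are acyclic, then $Y=0$.
\end{prop}

\begin{proof}
Assume $Y\ne0$, and put $V=Y\otimes_Sk$ and $C=C(Y)$. The module $T(\eta)$ is a quotient ring $Q'\cong k[\varepsilon,\varepsilon']/(\varepsilon^2,\varepsilon'^2)$ of $S$, and $\Ext_{Q'}(k,k)=D^0$ is generated by $\xi$ and $\eta$. The complex $Y\otimes_SQ'$ is nonzero, minimal and acyclic over the self-injective ring $Q'$. So none of its terms vanishes, and its nonnegative part is a minimal injective resolution of a module $M$ of finite length. Since $D^0$ is noetherian, induction on length shows that $V_{\ge0}\cong\Ext_{Q'}(k,M)$ is finitely generated over $D^0$, and hence over $P$. By Lemma \ref{G}(2), $V_{\ge0}$ satisfies $(\ast)$.

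Take $U$ and $\pi$ as in Theorem \ref{rigid}, and put $\overline U=U/\xi U$. This space is infinite-dimensional by Lemma \ref{int}. By \eqref{Cseq} there are graded $B^!$-submodules $C''\subseteq C'\subseteq C$ with $C'/C''\cong\overline U$ in high degrees. We first extend this subquotient to all degrees.

By \eqref{Tseq}, the operators $\eta$, $\zeta$ and $\tau_\pm$ are bijective on $C$. In particular $\dim C_n$ is finite and independent of $n$. In $B^!$ put $y=\eta^2=\eta'^2$ and $z=\zeta^2$. By \eqref{Brel}, $y$ commutes with the $\eta_i$ and with $a_1,a_2$, while $z$ commutes with the $\eta_i$ and with $a_3$.

Let $F$ be a graded $B^!$-submodule of $C$. Since $\eta$ is injective, $\dim F_n$ is eventually constant, so $y$ and $z$ are bijective on $F$ in high degrees. Therefore
$$
\widetilde F=\{c\in C\mid y^jc\in F\text{ for }j\gg0\}=\{c\in C\mid z^jc\in F\text{ for }j\gg0\}.
$$
The two descriptions show that $\widetilde F$ is a $B^!$-submodule. It agrees with $F$ in high degrees, and its components have constant dimension. So $\eta,\zeta,\tau_\pm$ are bijective on $\widetilde F$. They are then bijective on $\overline C=\widetilde{C'}/\widetilde{C''}$, which agrees with $\overline U$ in high degrees.

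We now compute in high degrees. In case (a) of Theorem \ref{rigid},
$$
a_3y=q^2ya_3\qquad\text{and}\qquad\Phi_+=\pi(e_{11}\sigma).
$$
In case (b), the elements $\eta,a_1,a_2,a_3$ act as the images under $\pi$ of $-\eta$, $-e_{21}\eta$, $-e_{32}\eta$ and $-q^{-2}e_{13}\eta\sigma^{-1}$. Thus
$$
a_3y=q^{-2}ya_3\qquad\text{and}\qquad\Phi_-=q^{-2}\pi(e_{11}\sigma^{-1}).
$$
Use the upper signs in case (a) and the lower signs in case (b). The operator $a_3y-q^{\pm2}ya_3$ commutes with the bijection $z$ and vanishes in high degrees, so it vanishes on all of $\overline C$. Hence
$$
\Phi_\pm y=q^{\pm2}y\Phi_\pm\qquad\text{on }\overline C.
$$

The matrix units act on $\overline U$, so $\pi(e_{11})\overline U$ is nonzero in high degrees. By Lemma \ref{int}, $\Phi_\pm$ has an eigenvalue $q^j$ with $j\in\ZZ$ in some high degree. Replacing an eigenvector by its image under $\eta$ if necessary, we may assume that $j$ is even. Applying a suitable positive or negative power of $y$, we obtain a nonzero element of $\overline C$ fixed by $\Phi_\pm$. This contradicts the bijectivity of $\tau_\pm$ on $\overline C$.
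\end{proof}

We are ready to prove the main theorem.

\begin{thm}\label{main}
The trivial extension $R=S\ltimes(S^\vee\oplus S^\vee\oplus T)$ is a G-regular commutative local finite-dimensional $k$-algebra. The complex $X_R=X\otimes_SR$ is minimal and acyclic, and $\H_n(X_R^*)$ is $k$ for $n=0,1$ and zero otherwise. The ring $R$ is neither weakly Gorenstein nor strongly G-regular.
\end{thm}

\begin{proof}
Put $J=S^\vee\oplus S^\vee\oplus T$. Suppose that $R$ has a nonfree totally reflexive module. Then there is a nonzero minimal complex $F$ of finitely generated free $R$-modules such that $F$ and $F\otimes_RR^\vee\cong(F^*)^\vee$ are acyclic. Put $Y=F\otimes_RS$ and $h^n(M)=\dim_k\H^n(Y\otimes_SM)$. Tensoring $F$ with the exact sequences $0\to J\to R\to S\to0$ and $0\to S^\vee\to R^\vee\to J^\vee\to0$ gives
$$
h^n(S)=2h^{n+1}(S^\vee)+h^{n+1}(T),\qquad h^{n+1}(S^\vee)=2h^n(S)+h^n(T^\vee).
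$$
All these numbers are finite and nonnegative, so they are zero. By Proposition \ref{none} we get $Y=0$, a contradiction. Thus $R$ is G-regular.

As $S$-modules, $R=S\oplus J$ and $R^\vee=S^\vee\oplus S\oplus S\oplus T^\vee$. Also $(X_R^*)^\vee\cong X\otimes_SR^\vee$. So the assertions on $X_R$ follow from Proposition \ref{exist}. The part of $X_R^*$ in homological degrees $\ge1$ is then the minimal free resolution of a nonfree module satisfying (G1). Hence $R$ is not weakly Gorenstein, and by \cite[Corollary 3.10]{KMOT} it is not strongly G-regular.
\end{proof}

\begin{cor}\label{indep}
Over this ring $R$, for each of {\rm(G1)}, {\rm(G2)} and {\rm(G3)} there is a module that fails this condition and satisfies the other two. The module failing {\rm(G3)} can be chosen with Betti numbers $9(i+2)$, $i\ge0$.
\end{cor}

\begin{proof}
Put $F=X_R^*$ and $M_n=\Cok(F_{n+1}\to F_n)$. For $n\ge1$, the complex $F_{\ge n}$ is the minimal free resolution of $M_n$, so $M_n$ satisfies (G1). The module $M_n^*$ is resolved by $X_R^{\le n-1}$. It follows that
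$$
\Ext^i_R(M_n^*,R)\cong\H_{n-1-i}(F)\qquad(i>0),
$$
and that $M_n\to M_n^{**}$ has kernel $\H_n(F)$ and cokernel $\H_{n-1}(F)$. Therefore $M_1$ fails only (G3), $M_3$ fails only (G2), and $M_3^*$ fails only (G1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modules with bounded Betti numbers}

In this section we show, in every characteristic, that the growth of Betti numbers in Corollary \ref{indep} is unavoidable. We use the following theorem of Hrushovski; see \cite[Theorem 0.1]{Va}. Let $Z$ and $\Gamma$ be irreducible schemes of finite type over $\overline{\mathbb F}_r$, with $Z$ defined over $\mathbb F_r$, and let $c_1,c_2:\Gamma\to Z$ be dominant morphisms. Then for $n\gg0$ there is a point $g$ of $\Gamma$ with $c_2(g)=\operatorname{Fr}_r^n(c_1(g))$. The idea of combining this theorem with lifting from a finite field is taken from Amerik \cite{Am}.

A {\em path} for a relation $\Gamma\subseteq Z\times Z$ is a sequence $(z_i)$ of points with $(z_i,z_{i+1})\in\Gamma$.

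\begin{lem}\label{path}
Let $Z$ be an algebraic set over an algebraically closed field $K$, and let $\Gamma\subseteq Z\times Z$ be constructible. If $\Gamma$ has arbitrarily long finite paths, then it has a path of $K$-points indexed by $\ZZ$.
\end{lem}

\begin{proof}
We use noetherian induction on $Z$, for all $\Gamma$ at once. Suppose that, for some proper closed subset $Z'$ and some $b$, every path with $b$ points meets $Z'$. Consider the relation on $Z'$ of being joined by a path with between $1$ and $b$ steps. It is constructible and has arbitrarily long paths, so the induction hypothesis finishes the proof.

We may therefore assume that $\Gamma$ meets $Z_0\times Z_0$ for every nonempty open subset $Z_0$. Choose $Z_0$ affine and irreducible. Write $\Gamma\cap(Z_0\times Z_0)$ as a finite union of irreducible affine locally closed subsets. One of them, say $\Gamma_0$, dominates both factors; otherwise removing the closures of the nondominant images would contradict our assumption. After shrinking $\Gamma_0$, both projections $c_1,c_2:\Gamma_0\to Z_0$ are flat.

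Choose flat affine models of $Z_0$ and $\Gamma_0$ of finite type over a finitely generated subring $O\subseteq K$, with geometrically irreducible fibers and flat projections. Take a maximal ideal of $O$, with residue field $\mathbb F_r$. The projections are open, hence dominant, on the corresponding fibers. So Hrushovski's theorem gives $g$ and $n$ as above. The points $g_i=\operatorname{Fr}_r^{ni}(g)$ satisfy $c_2(g_i)=c_1(g_{i+1})$ for all $i\in\ZZ$.

Extend $O\to\overline{\mathbb F}_r$ to a valuation ring $\mathcal V$ of $K$ with residue field $\overline{\mathbb F}_r$. Every $\overline{\mathbb F}_r$-point of a flat, finitely presented affine $\mathcal V$-scheme lifts to a $\mathcal V$-point. This is trivial if $\mathcal V=K$. Otherwise, going-down and extension of places give a lift over a valued field extension of $K$. The model completeness of nontrivially valued algebraically closed fields \cite{Ro} then gives a lift over $\mathcal V$.

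Now lift $g_0$. Then lift $g_1,g_2,\dots$ successively in the appropriate fibers of $c_1$, and $g_{-1},g_{-2},\dots$ in the appropriate fibers of $c_2$. These fibers are flat over $\mathcal V$. The lifts form the required path.
\end{proof}

\begin{thm}\label{bdd}
Let $R$ be a commutative artinian local ring containing a field. If some nonfree finitely generated $R$-module satisfies {\rm(G1)} and has bounded Betti numbers, then $R$ is not G-regular.
\end{thm}

\begin{proof}
Choose a coefficient field $k$ of $R$, and put $K=\overline k$ and $R_K=R\otimes_kK$. Let $b$ bound the Betti numbers. Let $Z$ be the disjoint union of the affine spaces of $i\times j$ matrices over the maximal ideal of $R_K$, for $1\le i,j\le b$. Let $\Gamma$ consist of the composable pairs of matrices that form an exact sequence whose dual is also exact. These are conditions on products and ranks, so $\Gamma$ is constructible.

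The minimal free resolution of the given module provides arbitrarily long paths. By Lemma \ref{path}, there is a nonzero minimal acyclic complex of finitely generated free $R_K$-modules whose dual is acyclic. So $R_K$ has a nonfree totally reflexive module. This module is defined over $R'=R\otimes_kk'$ for a finite extension $k'/k$. By faithful flatness, $R'$ has a nonfree totally reflexive module, and hence a nonzero minimal complex of the same kind.

The ring $R'$ is finite and free over $R$, its maximal ideal is extended from $R$, and $\Hom_R(R',R)\cong R'$. So this complex, viewed over $R$, is again minimal and acyclic with acyclic dual. Thus $R$ is not G-regular.
\end{proof}

\begin{cor}\label{short}
Let $(R,\m)$ be a G-regular commutative artinian local ring containing a field. If $\m^3=0$, then $R$ is weakly Gorenstein.
\end{cor}

\begin{proof}
We may assume that $R$ is not Gorenstein. Suppose that a nonfree module satisfies (G1), and let $M$ be an indecomposable summand of its first syzygy. Then $M$ is nonfree and torsionless, and satisfies (G1). By \cite[Theorem 1.4(1)]{RZ2}, such a module over a non-self-injective local algebra with radical cube zero has constant Betti numbers. This contradicts Theorem \ref{bdd}.
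\end{proof}

The ring of Theorem \ref{main} is very large, and the proof of Lemma \ref{gen} does not apply in positive characteristic. We do not know the answers to the following.

\begin{ques}
Is there a G-regular commutative artinian local ring that is not weakly Gorenstein and has\quad(1) positive characteristic?\quad(2) $\m^4=0$?
\end{ques}

\end{document}
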